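\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cg}[1]{\cC_G(#1)}
\newcommand{\dgb}[1]{\cD_G^{\mathrm{b}}(#1)}
\newcommand{\dgm}[1]{\cD_G^{-}(#1)}
\newcommand{\dgp}[1]{\cD_G^{+}(#1)}
\newcommand{\bx}{\overline{x}}
\newcommand{\by}{\overline{y}}
\newcommand{\hto}{\hookrightarrow}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dwt}{\widehat{wt}}
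\DeclareMathOperator{\step}{step}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hereditary baric structures]{A classification of hereditary baric structures on coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Treumann constructed baric structures on the derived category $\dgb X$ of equivariant coherent sheaves, starting from a recessed $s$-structure on a scheme with finitely many orbits. We classify all hereditary baric structures on $\dgb X$, with no $s$-structure and no restriction on the orbits. They correspond to weight functions on the irreducible vector bundles on orbits. The conditions on a weight function involve at most two orbits at a time, apart from a constructibility condition that is automatic in characteristic zero and when there are finitely many orbits.

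We also prove that, under a recessedness hypothesis, baric structures on the orbits can be glued freely. For torus actions, the classification reduces to explicit inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine group scheme acting on a scheme $X$. A \emph{baric structure} on $X$ is a nested sequence of semiorthogonal decompositions of the derived category $\dgb X$ of equivariant coherent sheaves, compatible with the standard $t$-structure. Achar and Treumann~\cite{at} introduced this notion as a coherent counterpart of Morel's weight truncation, and used it to prove purity and decomposition theorems for staggered sheaves~\cite{at2}. The baric structures suited to such arguments are the \emph{hereditary} ones, which induce baric structures on all closed subschemes. These coincide with the ``HLR'' baric structures of~\cite{at}.

The main result of~\cite{at}, Theorem~6.4, is an existence theorem. It assumes that $G$ has finitely many orbits and that $X$ carries a recessed $s$-structure, and it attaches a bounded hereditary baric structure to every integer-valued function $q$ on the set of orbits. Without the finiteness and recessedness hypotheses, the construction is carried out for monotone and comonotone $q$ \cite[Remark~6.10]{at}. The required $s$-structures were constructed on flag varieties in~\cite{as} and classified on toric varieties in~\cite{t}. Later, Halpern-Leistner~\cite{hl} attached baric structures on quasicoherent complexes to $\Theta$-strata in very general stacks. All of these constructions begin with auxiliary data.

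Our first aim is to find all hereditary baric structures on $X$. We show in Theorem~\ref{thm:main} that such a structure is determined by a \emph{weight function}, which assigns an element of $\Z\cup\{\pm\infty\}$ to each irreducible vector bundle on each orbit, generic orbits included. The theorem also says exactly which weight functions occur. On each orbit, the function must define a baric structure, and tensoring with the conormal bundle must not raise weights. For each pair of orbits $x,y$ with $y\in\bx$, objects on $x$ must have extensions that obey the same weight bounds at $y$. These extensions may depend on $y$, and nothing is asked of them on other orbits. The only further requirement is a constructibility condition, which can be omitted if there are finitely many orbits or if the base is a field of characteristic zero.

Our second aim is to make these conditions usable. If the truncation functors on the orbits are $t$-exact, as they always are for linearly reductive stabilizers, the conditions on pairs reduce to two inequalities (Theorem~\ref{thm:exact}). For a torus action, the resulting classification is stated entirely in terms of characters (Theorem~\ref{thm:torus}). Under a recessedness hypothesis the conditions on pairs disappear, whether or not the truncation functors are exact (Theorem~\ref{thm:recessed}). This last result contains \cite[Theorem~6.4]{at}, and it also yields baric structures that come from no $s$-structure.

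Several ideas are borrowed. The noetherian induction follows Deligne and Bezrukavnikov (see~\cite{ab}), as does that of~\cite{at}. Conditions (W2) and (W3) below are modeled on Achar's gluing theorem for $s$-structures \cite[Theorem~10.2]{a}. The passage from pairs of orbits to all of $X$ is a variant of Faltings' local--global principle for local cohomology~\cite{f}; Takahashi~\cite{ta} has used annihilators of local cohomology to study $t$-structures in the nonequivariant setting. Truncation functors are then obtained by an argument of Neeman~\cite{n}.

Section~\ref{sect:back} fixes notation. In Section~\ref{sect:weights} we state the classification and prove that its conditions are necessary, and in Section~\ref{sect:constr} we prove that they are sufficient. Section~\ref{sect:crit} contains the simplified criteria. Section~\ref{sect:ex} gives examples, the last of which shows that one of the conditions on pairs cannot in general be tested in the lowest cohomological degree alone.

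Two questions remain. We take baric structures on a single orbit as input, and we list them only for linearly reductive or connected reductive stabilizers. Also, we do not know whether the constructibility condition is always redundant.

\section{Background and Notation}
\label{sect:back}

As in~\cite{a} and \cite[\S5]{at}, $X$ is of finite type over a noetherian base with a dualizing complex, $G$ is flat, affine, Gorenstein and of finite type over that base, and the category $\cg X$ of equivariant coherent sheaves has enough locally free objects. Sheaves, ideals and subschemes are always equivariant, and the words ``reduced'' and ``integral'' refer to the stack $[X/G]$. We write $\dgb X$, $\dgm X$ and $\dgp X$ for the bounded, bounded-above and bounded-below derived categories with coherent cohomology. Tensor products of complexes are derived, and $\Hom^*(A,B)=\bigoplus_n\Hom(A,B[n])$.

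\subsection{Baric structures}

For classes of objects $\cA,\cB$ in a triangulated category $\fD$, let $\cA*\cB$ consist of all $F$ that fit into a distinguished triangle $A\to F\to B\to$ with $A\in\cA$ and $B\in\cB$. A \emph{baric structure} on $\fD$ is an increasing sequence of thick subcategories $\fD_{\le w}$ and a decreasing sequence of thick subcategories $\fD_{\ge w}$, indexed by $w\in\Z$, such that
\[
\Hom(\fD_{\le w},\fD_{\ge w+1})=0
\qquad\text{and}\qquad
\fD=\fD_{\le w}*\fD_{\ge w+1}.
\]
Each of these two subcategories is then the orthogonal of the other, and there are truncation functors $\beta_{\le w}$ and $\beta_{\ge w}$. The structure is \emph{bounded} if every object lies in some $\fD_{\ge v}\cap\fD_{\le w}$. It is \emph{compatible} with a $t$-structure if $\tau^{\le n}$ and $\tau^{\ge n}$ preserve each $\fD_{\le w}$ and the baric truncation functors are left $t$-exact. A functor is \emph{baryexact} if it respects both sequences of subcategories.

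A \emph{baric structure on $X$} is one on $\dgb X$ compatible with the standard $t$-structure. A baric structure on a closed subscheme $i:Z\hto X$ (resp.~an open subscheme $j:U\hto X$) is \emph{induced} from it if $i_*$ (resp.~$j^*$) is baryexact. This agrees with \cite[Definition~4.4]{at} by \cite[Lemma~4.7]{at}. A baric structure on $X$ is \emph{hereditary} if it induces one on every closed subscheme. We will use the following results.
\begin{itemize}
\item[(B1)] If a baric structure is compatible with a bounded $t$-structure, then $\fD_{\le w}$ consists of the objects whose cohomology lies in a certain Serre subcategory of the heart \cite[Lemma~2.9]{at}.
\item[(B2)] A hereditary baric structure induces a unique baric structure on every open or closed subscheme, and that structure is again hereditary. If $i:Z\hto X$ is closed and $A\in\dgb X_{\le w}$, then all cohomology sheaves of $Li^*A$ lie in $\dgb Z_{\le w}$ \cite[Theorems~4.6 and~4.10]{at}.
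\end{itemize}

\subsection{Annihilating morphisms}

Let $U\subset X$ be open. The following standard facts can be found in \cite[\S2.2]{ab} and \cite[Lemma~2.1]{a}.
\begin{itemize}
\item[(C1)] $\dgb U$ is the quotient of $\dgb X$ by the complexes supported on $X\ssm U$.
\item[(C2)] Every such complex is the direct image of a bounded complex on some closed subscheme structure on $X\ssm U$.
\item[(C3)] If $A\in\dgm X$ and $F\in\dgp X$, then any morphism $A\to F$ that vanishes on $U$ factors through $A\to\cO_Y\otimes A$ for some closed subscheme $Y$ disjoint from $U$.
\end{itemize}
We say that a morphism $M\to\cO_X$ in $\dgm X$ \emph{kills} $f:A\to F$ if the composition $M\otimes A\to A\to F$ is zero. A \emph{perfect} complex is a bounded complex of vector bundles.

\begin{lem}\label{lem:kill}
Let $i:Z\hto X$ be a closed subscheme with ideal $\cJ$.
\begin{enumerate}
\item The inclusion $\cJ\to\cO_X$ kills every morphism in $\dgm X$ whose source or target is in the image of $i_*$.
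\item There is a perfect complex $P$ with a morphism $P\to\cJ$ that is an isomorphism on $X\ssm Z$.
\item If $P$ is perfect and $P\to\cO_X$ has cone $K$, then every morphism $A\to F$ that it kills factors through $K^\vee\otimes F\to F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There is a distinguished triangle $\cJ\otimes A\to A\to i_*Li^*A\to$. Any morphism from $A$ to a direct image factors through its second arrow, and that arrow is split injective if $A$ is a direct image.

(2) Choose a surjection $\cE\to\cJ$ from a vector bundle, and take the truncated Koszul complex $\cdots\to\bigwedge^2\cE\to\cE$.

(3) By adjunction, the composition $A\to F\to P^\vee\otimes F$ is zero.
\end{proof}

\subsection{Points and lattices}

By a \emph{point} we mean a point of $[X/G]$, that is, a possibly generic orbit. Let $i_x:\bx\hto X$ be the reduced closure of a point $x$, and let $\cI_x$ be its ideal. Let $\cC(x)$ and $\cD(x)$ be the direct limits of $\cg U$ and $\dgb U$ over the dense open subschemes $U\subset\bx$. By generic freeness, $\cC(x)$ is a rigid tensor category whose objects have finite length. It is the heart of a bounded $t$-structure on $\cD(x)$. Its set of isomorphism classes of simple objects is denoted $\Irr(x)$. For an orbit $G/H$ of a smooth group over an algebraically closed field, $\cC(x)$ is the category of finite-dimensional representations of $H$.

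If $F\in\dgb\bx$, we write $F_x$ for its image in $\cD(x)$, and we call $F$ an \emph{extension} of $F_x$. We call $F$ \emph{torsion} if $F_x=0$. By (C1), any two extensions of one object are linked by morphisms with torsion cones. A \emph{lattice} of $V\in\cC(x)$ is a sheaf on $\bx$ that extends $V$ and has no nonzero torsion subsheaf. We also regard lattices as sheaves on $X$. The \emph{fiber} of $F\in\cg X$ at $x$ is $F(x)=(i_x^*F)_x$. The conormal bundle is $N_x^*=\cI_x(x)$, and $N_x$ is its dual. Finally, for complexes $A,F$ on $X$, we put
\[
\Hom_x(A,F)=\varinjlim_{U\ni x}\Hom(A|_U,F|_U),
\]
where $U$ runs over open subschemes of $X$.

\begin{lem}\label{lem:gerbe}
There is a dense open $U\subset\bx$ such that $[U/G]$ is a gerbe over an integral affine scheme. For any such $U$, and any two lattices $L,L'$ of the same object, $L|_U$ embeds in $L'|_U$.
\end{lem}
\begin{proof}
A reduced noetherian algebraic stack has a dense open substack that is a gerbe over an algebraic space \cite[Tag~06RC]{st}, and we may shrink that space to an affine scheme. The two lattices are isomorphic on the nonvanishing locus of some nonzero function $r$ on this scheme. After multiplication by a power of $r$, the isomorphism extends to $U$. Its kernel is torsion, hence zero.
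\end{proof}

\section{Weight Functions}
\label{sect:weights}

In this section we state the main theorem, and we show that every hereditary baric structure has the form it describes.

\subsection{The classification}

A \emph{weight function} on $X$ is a function
\[
\wt:\coprod_x\Irr(x)\to\Z\cup\{\pm\infty\}.
\]
Given one, let $\cD(x)_{\le w}$ consist of the objects of $\cD(x)$ whose cohomology has only composition factors of weight $\le w$, and let $\cD(x)_{\ge w+1}$ be its right orthogonal.

We say that $A\in\dgm X$ \emph{has weights $\le w$ at $y$} if $h^k(A)(y)\in\cD(y)_{\le w}$ for all $k$. We say that $F\in\dgp X$ \emph{has weights $>w$ at $y$} if $\Hom_y^*(L,F)=0$ whenever $L$ is a lattice of some $W\in\Irr(y)$ with $\wt W\le w$. By adjunction, the latter is a condition on $Ri_y^!F$ near $y$. Put
\begin{equation}\label{eqn:defn}
\begin{aligned}
\dgb X_{\le w}&=\{F\in\dgb X\mid\text{$F$ has weights $\le w$ at every point}\},\\
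\dgb X_{\ge w+1}&=\{F\in\dgb X\mid\text{$F$ has weights $>w$ at every point}\}.
\end{aligned}
\end{equation}
A weight function restricts to any locally closed subscheme, and we use the same terms there.

\begin{defn}\label{defn:adm}
A weight function is \emph{admissible} if the following hold for every point $x$ and every $w\in\Z$.
\begin{itemize}
\item[(W1)] $\cD(x)=\cD(x)_{\le w}*\cD(x)_{\ge w+1}$.
\item[(W2)] $\cD(x)_{\le w}$ is stable under tensoring with $N_x^*$.
\item[(W3)] For each $y\in\bx$, every $V\in\Irr(x)$ with $\wt V\le w$ has a lattice with weights $\le w$ at $y$.
\item[(W4)] For each $y\in\bx$, every $E\in\cD(x)_{\ge w+1}$ has an extension to $\bx$ with weights $>w$ at $y$.
\item[(W5)] Every $E\in\cD(x)_{\ge w+1}$ has an extension to $\bx$ with weights $>w$ at all points of some dense open subset.
\end{itemize}
\end{defn}

Condition (W1) says that $\wt$ defines a baric structure on $\cD(x)$. Conditions (W3) and (W4) are empty for $y=x$. Condition (W5) is empty if $x$ is open in $\bx$, and in particular if there are finitely many points.

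\begin{thm}\label{thm:main}
The formulas~\eqref{eqn:defn} give a bijection from the set of admissible weight functions to the set of hereditary baric structures on $X$. Such a baric structure is bounded if and only if the corresponding baric structure on each $\cD(x)$ is bounded.
\end{thm}

The proof will be completed in Section~\ref{sect:constr}.

\subsection{Consequences of the conormal condition}

Fix a point $y$, and write $\cI=\cI_y$. For $F\in\cg X$, let $c(F)\subset\Irr(y)$ be the set of composition factors of the objects $(\cI^nF/\cI^{n+1}F)_y$, $n\ge0$. For $V\in\cC(y)$, let $c(V)$ be its set of composition factors. For $P,Q\subset\Irr(y)$, let $P\cdot Q$ be the union of the sets $c(V\otimes W)$ with $V\in P$ and $W\in Q$. Put
\[
\cN_n=\bigcup_{m\ge n}c\bigl((N_y^*)^{\otimes m}\bigr).
\]

\begin{lem}\label{lem:content}
Let $F,M\in\cg X$.
\begin{enumerate}
\item If $F'\subset F$, then $c(F)=c(F')\cup c(F/F')$.
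\item For all $n\ge0$, we have $c(\cI^nF)\subset c(F(y))\cdot\cN_n$.
\item For all $j\ge0$, we have $c(\Tor_j(F,M))\subset c(F)\cdot c(M)\cdot\cN_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because the filtrations $F'\cap\cI^nF$ and $\cI^nF'$ are cofinal, by the Artin--Rees lemma. Part (2) holds because $(\cI^mF/\cI^{m+1}F)_y$ is a quotient of $F(y)\otimes(N_y^*)^{\otimes m}$.

(3) Let $P_\bullet\to M$ be a locally free resolution, and let $Z_j\subset F\otimes P_j$ be the sheaf of cycles. Given $m$, choose $n$ such that $Z_j\cap\cI^n(F\otimes P_j)\subset\cI^mZ_j$. Then the kernel of
\[
\Tor_j(F,M)\to\Tor_j(F/\cI^nF,M)
\]
is contained in $\cI^m\Tor_j(F,M)$. Near $y$, each of the finitely many sheaves $W=\cI^aF/\cI^{a+1}F$ with $a<n$ is locally free on $\by$, so $\Tor_j(W,M)\cong W\otimes\Tor_j(\cO_{\by},M)$ there. Since $m$ was arbitrary, part (1) gives
\begin{equation}\label{eqn:tor}
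c(\Tor_j(F,M))\subset c(F)\cdot c(\Tor_j(\cO_{\by},M)).
\end{equation}
Using this in both variables, we are reduced to showing that $t_j=c(\Tor_j(\cO_{\by},\cO_{\by}))$ is contained in $\cN_0$. This is clear for $j=0$. For $j>0$, the sheaf $\Tor_j(\cO_{\by},\cO_{\by})$ embeds in $\Tor_{j-1}(\cI,\cO_{\by})$. Hence $t_j\subset c(\cI)\cdot t_{j-1}$ by~\eqref{eqn:tor}, and we conclude by (2) and induction.
\end{proof}

\begin{lem}\label{lem:local}
Assume \textup{(W2)}. Let $A\in\dgm X$ and $F\in\dgp X$, and let $i:Z\hto X$ be a closed subscheme with ideal $\cJ$.
\begin{enumerate}
\item A sheaf $M$ has weights $\le w$ at $y$ if and only if all members of $c(M)$ have weight $\le w$. Such sheaves form a Serre subcategory.
\item If $A$ has weights $\le w$ at $y$, so do $\cJ\otimes A$ and $\cO_Z\otimes A$.
\item $A$ has weights $\le w$ at $y$ if and only if $Li_y^*A$ does.
\item Suppose that $A$ is supported on $\by$ in a neighborhood of $y$. If $A$ has weights $\le w$ at $y$ and $F$ has weights $>w$ at $y$, then $\Hom_y^*(A,F)=0$.
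\item The functor $i_*$ preserves the properties of having weights $\le w$, and of having weights $>w$, at a point $y\in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:content}(1) and~(2). Part (2) follows from Lemma~\ref{lem:content}(3), since $c(\cJ)$ and $c(\cO_Z)$ are contained in $c(\cO_X)\subset\cN_0$.

(3) One direction is a case of (2). Suppose that $Li_y^*A$ has weights $\le w$ at $y$, and let $h^a(A)$ be the top cohomology sheaf of $A$. Since $i_y^*h^a(A)\cong h^a(Li_y^*A)$, this sheaf has weights $\le w$ at $y$. By (1) and (2), $\tau^{\le a-1}A$ satisfies the same hypothesis as $A$, and we continue downward.

(4) Since $F$ is bounded below, we may truncate $A$ and reduce to the case of a sheaf. Near $y$, it has a finite filtration whose quotients are lattices of members of $c(A)$, and these have weight $\le w$ by (1).

(5) The first assertion is clear. For the second, note that (W2) passes to $Z$, since the conormal bundle of $y$ in $Z$ is a quotient of $N_y^*$. Let $F'\in\dgp Z$ have weights $>w$ at $y$, and let $L$ be a lattice of some $W\in\Irr(y)$ of weight $\le w$. Then $\Hom^*_y(L,i_*F')\cong\Hom_y^*(Li^*L,F')$, which vanishes by (2) and (4).
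\end{proof}

\begin{prop}\label{prop:orth}
Assume \textup{(W2)}. Let $A\in\dgm X$ be supported on a closed set $Z$ and have weights $\le w$ at every point. If $F\in\dgp X$ has weights $>w$ at every point of $Z$, then $\Hom(A,F)=0$.
\end{prop}
\begin{proof}
We use noetherian induction on $Z$. By Lemma~\ref{lem:local}(4), a morphism $A\to F$ vanishes on a neighborhood $U$ of a generic point of $Z$. By (C3), it factors through an object $\cO_Y\otimes A$ supported on $Z\ssm U$. The inductive hypothesis applies to this object by Lemma~\ref{lem:local}(2).
\end{proof}

\subsection{The weight function of a baric structure}

\begin{prop}\label{prop:nec}
Every hereditary baric structure on $X$ is given by~\eqref{eqn:defn} for some admissible weight function.
\end{prop}
\begin{proof}
Write $\cA_w(Y)$ and $\cB_w(Y)$ for the parts ``$\le w$'' and ``$\ge w+1$'' of the structure induced on a subscheme $Y$. By (B2), the structures on the open subschemes of $\bx$ are compatible with restriction. In the limit they give a baric structure on $\cD(x)$, compatible with the $t$-structure, for which $F\mapsto F_x$ is baryexact. By (B1), these limit structures are those of a unique weight function, which therefore satisfies (W1).

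By applying a baric truncation functor to an arbitrary extension, we see that every object of $\cD(x)_{\le w}$ has an extension in $\cA_w(\bx)$, and that every object of $\cD(x)_{\ge w+1}$ has one in $\cB_w(\bx)$. Taking $h^0$ modulo torsion, we find that each $V\in\Irr(x)$ of weight $\le w$ has a lattice $L\in\cA_w(\bx)$. By (B2), $\cA_w(\bx)$ contains $h^{-1}(Li_x^*i_{x*}L)$, which is an extension of $V\otimes N_x^*$. This proves (W2).

By (B1) and (B2), we have $\cA_w(X)\subset\dgb X_{\le w}$. If $F\in\cB_w(X)$ and $L$ is as above, then $\Hom^*(L|_U,F|_U)=0$ for every open $U$, because restriction to $U$ is baryexact. Hence $\cB_w(X)\subset\dgb X_{\ge w+1}$. Since $\cA_w(X)$ and $\cB_w(X)$ are each other's orthogonals, Proposition~\ref{prop:orth} shows that both inclusions are equalities. The same holds on each $\bx$, whose weight function is the restriction of that of $X$. The extensions found in the previous paragraph therefore satisfy (W3)--(W5).
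\end{proof}

\section{Construction of Baric Structures}
\label{sect:constr}

We now prove the converse of Proposition~\ref{prop:nec}. Throughout this section, $\wt$ satisfies (W2) and (W3). Fix $w$, and put $\cA=\dgb X_{\le w}$ and $\cB=\dgb X_{\ge w+1}$. These are thick subcategories, and $\Hom(\cA,\cB)=0$. For $U\subset X$ open, let $\cA^-(U)$ consist of the objects of $\dgm U$ with weights $\le w$ at every point.

\begin{lem}\label{lem:lattice}
Every $V\in\Irr(x)$ of weight $\le w$ has a lattice in $\cA$. Moreover, $\cB$ is the right orthogonal of $\cA$.
\end{lem}
\begin{proof}
We first show that a sheaf $F$ with weights $\le w$ at $y$ has weights $\le w$ on a dense open subset of $\by$. Choose $U\subset\by$ as in Lemma~\ref{lem:gerbe}, so small that $i_y^*F|_U$ is filtered by restrictions of lattices of simple objects of weight $\le w$. Let $z\in U$. By (W3) and Lemma~\ref{lem:gerbe}, each quotient in this filtration embeds in a sheaf with weights $\le w$ at $z$. Hence $i_y^*F$ has weights $\le w$ at $z$, and so does $F$, which has the same fiber there.

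It follows by (W3) and noetherian induction that $V$ has finitely many lattices such that, at each point of $\bx$, at least one of them has weights $\le w$. Identify them on a dense open subscheme, and intersect them inside the quasicoherent direct image from that subscheme. The result is a lattice, and it lies in $\cA$ by Lemma~\ref{lem:local}(1).

Now let $F\in\dgb X$ be right orthogonal to $\cA$. It suffices to show that every morphism $f:L[n]|_U\to F|_U$ vanishes, where $L\in\cA$ is a lattice and $U\subset X$ is open. By (C1), $f$ is represented by a diagram $L[n]\to F'\leftarrow F$ in which the second arrow has a cone $T$ supported off $U$. By (C2) and Lemma~\ref{lem:kill}(1), the composition $L[n]\to F'\to T$ is killed by an ideal $\cJ$ with $\cJ|_U=\cO_U$. Thus $f$ extends to a morphism $\cJ\otimes L[n]\to F$. This factors through some $\tau^{\ge m}(\cJ\otimes L[n])$, which lies in $\cA$ by Lemma~\ref{lem:local}(2). So $f=0$.
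\end{proof}

There is no way to intersect the complexes provided by (W4), so we will multiply their annihilators instead. In the next three lemmas, we assume that $X$ is integral with generic point $x$, and we make the following inductive hypothesis.
\begin{itemize}
\item[($*$)] Every $F\in\dgb X$ supported on a closed set $Z\ne X$ fits into a distinguished triangle $A\to F\to B\to$, with $A\in\cA$ and $B\in\cB$ both supported on $Z$.
\end{itemize}

\begin{lem}\label{lem:open}
If $F\in\dgb X$ has weights $>w$ at a point $y\ne x$, then it has weights $>w$ on a dense open subset of $\by$.
\end{lem}
\begin{proof}
Take $P\to\cI_y$ as in Lemma~\ref{lem:kill}(2), and let $K$ be the cone of $P\to\cO_X$. The bounded complex $K^\vee\otimes F$ is supported on $\by$, so ($*$) gives a triangle $A\to K^\vee\otimes F\to B\to$. By Lemma~\ref{lem:local}(4), the composition $A\to K^\vee\otimes F\to F$ vanishes on a neighborhood $U$ of $y$.

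Let $z\in U\cap\by$, let $L$ be a lattice of some $W\in\Irr(z)$ of weight $\le w$, and let $f\in\Hom_z(L[n],F)$. Since $L$ is a sheaf on $\by$, Lemma~\ref{lem:kill} shows that $f$ factors through $K^\vee\otimes F$. Since $\Hom_z^*(L,B)=0$, it factors through $A\to F$. Hence $f=0$.
\end{proof}

A \emph{multiplier} is a morphism $\cJ_1\otimes\cdots\otimes\cJ_r\to\cO_X$ given by nonzero ideals $\cJ_i$. Let $U\subset X$ be open and $Z\subset X$ closed. We say that $F\in\dgb X$ is \emph{tame on $(U,Z)$} if a single multiplier kills all morphisms $A\to F|_U$ with $A\in\cA^-(U)$ supported on $U\cap Z$. We say that $F$ is \emph{tame} if it is tame on $(X,X)$.

\begin{lem}\label{lem:tame}
\begin{enumerate}
\item The objects that are tame on $(U,Z)$ form a triangulated subcategory containing all torsion objects. In particular, whether $F$ is tame on $(U,Z)$ depends only on $F_x$.
\item If $E\in\cD(x)_{\ge w+1}$ has extensions as in \textup{(W4)} and \textup{(W5)}, then every extension of $E$ is tame.
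\end{enumerate}
\end{lem}
\begin{proof}
(1) Torsion objects are tame on $(U,Z)$ by (C2) and Lemma~\ref{lem:kill}(1), and stability under shifts is clear. Let $F'\to F\to F''\to$ be a triangle in which $F'$ and $F''$ are tame on $(U,Z)$, with multipliers $M'$ and $M''$. Given $f:A\to F|_U$ as in the definition, the composition $M''\otimes A\to F|_U$ lifts to $F'|_U$. By Lemma~\ref{lem:local}(2), $M''\otimes A$ lies in $\cA^-(U)$, so the lift is killed by $M'$. Hence $M'\otimes M''$ kills $f$.

(2) Let $F$ extend $E$. We prove by noetherian induction on $Z$ that $F$ is tame on $(X,Z)$. Let $y$ be a generic point of $Z$. There are a neighborhood $U$ of $y$ and an extension $F'$ of $E$ with weights $>w$ at all points of $U\cap Z$. This follows from (W5) if $y=x$, and from (W4) and Lemma~\ref{lem:open} otherwise. By Proposition~\ref{prop:orth}, $F'$ is tame on $(U,Z)$. By (1), so is $F$, say with multiplier $M$. By induction, $F$ is also tame on $(X,Z\ssm U)$, say with multiplier $M'$.

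Let $f:A\to F$ be a morphism with $A\in\cA^-(X)$ supported on $Z$. The composition $M\otimes A\to F$ vanishes on $U$, so by (C3) it factors through a morphism $g:\cO_Y\otimes M\otimes A\to F$, with $Y$ disjoint from $U$. The source of $g$ lies in $\cA^-(X)$ and is supported on $Z\ssm U$. Hence $M'$ kills $g$, and $M'\otimes M$ kills $f$.
\end{proof}

The second half of the next proof is Neeman's argument for constructing adjoints from precovers \cite[\S1]{n}.

\begin{lem}\label{lem:trunc}
Every tame object lies in $\cA*\cB$.
\end{lem}
\begin{proof}
Let $F$ be tame, with multiplier $M\to\cO_X$. Tensoring the complexes given by Lemma~\ref{lem:kill}(2), we obtain a perfect complex $P$ and a morphism $P\to M$ such that the cone $K$ of $P\to\cO_X$ is torsion. Every morphism from an object of $\cA$ to $F$ factors through $K^\vee\otimes F$, by Lemma~\ref{lem:kill}(3). Apply ($*$) to $K^\vee\otimes F$. Since $\Hom(\cA,\cB)=0$, we get a torsion object $A_0\in\cA$ and a morphism $p:A_0\to F$ through which all morphisms from $\cA$ to $F$ factor.

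Complete $p$ to a triangle $F_1\to A_0\to F\to$. Then $F_1$ is tame, so there is a morphism $A_1\to F_1$ with the same factorization property, where $A_1\in\cA$. Let $u:A_0\to A_2$ be a cone of $A_1\to A_0$, and write $p=vu$ with $v:A_2\to F$. For $A\in\cA$, the maps $p_*$ and $u_*$ on $\Hom(A,A_0)$ have the same kernel, namely the image of $\Hom(A,A_1)$. Since $p_*$ is surjective, $u_*$ induces a natural section of
\[
v_*:\Hom(A,A_2)\to\Hom(A,F).
\]
Idempotents split in $\dgb X$ \cite{bs}, so the functor $\Hom(\cdot,F)$ on $\cA$ is represented by a direct summand $A_3$ of $A_2$. The cone of $A_3\to F$ is right orthogonal to $\cA$, and hence lies in $\cB$ by Lemma~\ref{lem:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\wt$ be admissible. Its restriction to any closed subscheme is then admissible. We prove by noetherian induction that $\dgb X=\cA*\cB$. Since $\Hom^*(\cA,\cB)=0$, the class $\cA*\cB$ is a triangulated subcategory. By induction and Lemma~\ref{lem:local}(5), it contains every direct image from a proper closed subscheme.

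If $X$ is nonempty and not integral, there are nonzero ideals with $\cJ\cJ'=0$. Every sheaf $F$ is then an extension of $F/\cJ F$ by $\cJ F$, and both are such direct images. If $X$ is integral, with generic point $x$, then ($*$) holds by (C2), and membership of $F$ in $\cA*\cB$ depends only on $F_x$. The objects of $\cD(x)$ whose extensions lie in $\cA*\cB$ thus form a triangulated subcategory. It contains $\cD(x)_{\le w}$ by Lemma~\ref{lem:lattice}, and $\cD(x)_{\ge w+1}$ by Lemmas~\ref{lem:tame} and~\ref{lem:trunc}. By (W1), it is all of $\cD(x)$. Hence~\eqref{eqn:defn} is a baric structure on $\dgb X$.

Next we check compatibility with the $t$-structure. The standard truncation functors clearly preserve $\cA$. Let $A\to F\to B\to$ be a triangle with $A\in\cA$, $B\in\cB$, and $F$ in degrees $\ge0$. Then $\Hom(\tau^{\le-1}A,A)\cong\Hom(\tau^{\le-1}A,F)=0$, so $A$ is in degrees $\ge0$. Thus $B$ is in degrees $\ge-1$, and $h^{-1}(B)\subset h^0(A)$ lies in $\cA$. The morphism $h^{-1}(B)[1]\to B$ must then vanish, so $B$ is in degrees $\ge0$ as well. The baric structure is hereditary by Lemma~\ref{lem:local}(5).

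By Lemma~\ref{lem:lattice}, we have $\wt V\le w$ if and only if $V$ has a lattice in $\dgb X_{\le w}$. So the map in the theorem is injective, and it is surjective by Proposition~\ref{prop:nec}.

Finally, the functor $\dgb\bx\to\cD(x)$ is baryexact and essentially surjective, so boundedness passes from $X$ to each $\cD(x)$. Conversely, assume that the structure on each $\cD(x)$ is bounded. The objects lying in some $\dgb X_{\ge v}\cap\dgb X_{\le w}$ form a triangulated subcategory. By noetherian induction, we may assume as before that $X$ is integral and that this subcategory contains all torsion objects. For any $F$, the objects $\beta_{\le v-1}F$ and $\beta_{\ge w+1}F$ are torsion when $v\ll0\ll w$, so it contains $F$.
\end{proof}

\begin{rmk}\label{rmk:gen}
The construction uses (W4) and (W5) only for a set of objects $E$ that generates $\cD(x)_{\ge w+1}$ as a triangulated category, and the recovery of $\wt$ from the baric structure uses only (W2) and (W3). By Proposition~\ref{prop:nec}, it is therefore enough to check (W4) and (W5) on such a set when verifying admissibility.
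\end{rmk}

\section{Criteria for Admissibility}
\label{sect:crit}

In this section we simplify Definition~\ref{defn:adm} in three situations. Fix a dualizing complex $\omega_X$, and let $\D$ denote the resulting duality functor on $X$ and on its closed subschemes. Near $y$, the complex $Ri_y^!\omega_X$ is a shift of a line bundle $\omega_y\in\cC(y)$. For $V\in\cC(y)$, put $V^\dagger=V^\vee\otimes\omega_y$. The isomorphism $Ri_y^!\D\cong\D Li_y^*$ gives an integer $d$, depending only on $y$, such that
\begin{equation}\label{eqn:dual}
h^k(Ri_y^!\D M)_y\cong\bigl(h^{d-k}(Li_y^*M)_y\bigr)^\dagger
\end{equation}
for all $k$ and all bounded complexes $M$.

\subsection{Exact weight functions}

\begin{defn}
A weight function is \emph{exact} if $\Ext^1_{\cC(x)}(V,W)=0$ for all points $x$ and all $V,W\in\Irr(x)$ with $\wt V<\wt W$. It is \emph{monotone} if it satisfies (W3), that is, if
\[
\inf_{L}\ \max_{W\in c(L(y))}\wt W\le\wt V
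\qquad\text{for all $V\in\Irr(x)$ and $y\in\bx$,}
\]
where $L$ runs over the lattices of $V$. The \emph{dual} of $\wt$ is the weight function $\dwt V=-\wt V^\dagger$.
\end{defn}

If all stabilizers are linearly reductive, then each $\cC(x)$ is semisimple, and every weight function is exact.

\begin{thm}\label{thm:exact}
An exact weight function is admissible if and only if it satisfies \textup{(W2)} and both it and its dual are monotone.
\end{thm}
\begin{proof}
Fix $w$. For $V\in\cC(x)$, let $\sigma V$ be the largest subobject whose composition factors have weight $\le w$. By the vanishing of $\Ext^1$, all composition factors of $V/\sigma V$ have weight $>w$. The functor $\sigma$ is left exact, and a count of lengths shows that it is exact. Applying it termwise to complexes, we see that (W1) holds and that $\cD(x)_{\ge w+1}$ consists of the objects whose cohomology has only composition factors of weight $>w$. By considering the lowest degree in which a factor of weight $\le w$ occurs, we also see that $F$ has weights $>w$ at $y$ if and only if every $h^k(Ri_y^!F)_y$ lies in $\cD(y)_{\ge w+1}$.

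Assume (W2). By adjunction, $\cD(y)_{\ge w+1}$ is stable under tensoring with $N_y$, so $\dwt$ also satisfies (W2). Now~\eqref{eqn:dual} and Lemma~\ref{lem:local}(3) give the following equivalence: $\D M$ has weights $>w$ at $y$ for $\wt$ if and only if $M$ has weights $\le-w-1$ at $y$ for $\dwt$.

Let $V\in\Irr(x)$ have weight $>w$, so that $\dwt V^\dagger\le-w-1$. Suppose that $\wt$ is admissible, and let $F$ be an extension of $V$ as in (W4). Then one cohomology sheaf of $\D F$, taken modulo torsion, is a lattice of $V^\dagger$ with weights $\le-w-1$ at $y$ for $\dwt$. Thus $\dwt$ is monotone. Conversely, suppose that $\dwt$ is monotone. By Lemma~\ref{lem:lattice}, $V^\dagger$ has a lattice $L$ with weights $\le-w-1$ for $\dwt$ at every point. A shift of $\D L$ is then an extension of $V$ with weights $>w$ at every point. These objects $V$ generate $\cD(x)_{\ge w+1}$, so Remark~\ref{rmk:gen} completes the proof.
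\end{proof}

\subsection{Recessed weight functions}

\begin{defn}
A weight function is \emph{recessed at $y$} if, for each $W\in\Irr(y)$ and $w\in\Z$, we have
\[
c\bigl(W\otimes(N_y^*)^{\otimes n}\bigr)\subset\cD(y)_{\le w}
\quad\text{and}\quad
c\bigl(W\otimes N_y^{\otimes n}\bigr)\subset\cD(y)_{\ge w+1}
\qquad\text{for all $n\gg0$.}
\]
\end{defn}

\begin{thm}\label{thm:recessed}
If a weight function is recessed at $y$, then \textup{(W3)} and \textup{(W4)} hold at $y$ for every $x$. In particular, if $X$ has finitely many points, then every weight function that satisfies \textup{(W1)} and \textup{(W2)} and is recessed at all points is admissible.
\end{thm}
\begin{proof}
We may assume that $X=\bx$ and $y\ne x$. If $L$ is a lattice of $V$, so is $\cI_y^nL$, and by Lemma~\ref{lem:content}(2) it has weights $\le w$ at $y$ for large $n$. This gives (W3).

Next, let $F$ extend $E\in\cD(x)$, and represent $\D F$ by a bounded complex of sheaves $M^\bullet$. Then $\D(\cI_y^nM^\bullet)$ also extends $E$. Let $P$ be the finite set $\bigcup_kc(M^k(y))$. By Lemma~\ref{lem:content}, all composition factors of the objects $h^k(Li_y^*(\cI_y^nM^\bullet))_y$ lie in $P\cdot\cN_n$. Their images under $\dagger$ are composition factors of objects $W^\dagger\otimes N_y^{\otimes m}$ with $W\in P$ and $m\ge n$, so they lie in $\cD(y)_{\ge w+1}$ when $n$ is large. By~\eqref{eqn:dual}, $\D(\cI_y^nM^\bullet)$ then has weights $>w$ at $y$.
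\end{proof}

\begin{rmk}\label{rmk:at}
Suppose that $X$ has an $s$-structure. Each $V\in\Irr(x)$ then has a \emph{step}, the step is an exact weight function with finite values, and all composition factors of $V\otimes W$ have step equal to $\step V+\step W$ (see~\cite{a} and \cite[\S2.2]{at2}). For a function $q$ on points, the category ${}_q\dgb X_{\le w}$ of~\cite{at} is the category $\dgb X_{\le w}$ attached to the exact weight function
\[
\wt V=\step V-q(x).
\]
If the $s$-structure is recessed, the composition factors of $N_y^*$ have negative step. Thus $\wt$ satisfies (W2) and is recessed at all points, and Theorems~\ref{thm:main} and~\ref{thm:recessed} give \cite[Theorem~6.4]{at}.
\end{rmk}

\subsection{Characteristic zero}

\begin{prop}\label{prop:char0}
If the base is a field of characteristic zero, then \textup{(W4)} implies \textup{(W5)}.
\end{prop}
\begin{proof}
We may replace $X$ by any dense open subscheme of $\bx$. So we may assume that $[X/G]$ is a gerbe over a smooth integral affine variety $S$. After shrinking $S$, there is a connected finite \'etale cover $S'\to S$ over which the gerbe is the classifying stack of a smooth affine group scheme $R\ltimes Q$, where $R$ has reductive (possibly disconnected) fibers and $Q$ has unipotent fibers. Indeed, a section and a Levi decomposition exist over a finite extension of the function field, and they spread out.

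For $F\in\dgb X$, let $\Gamma F\in\cD^{\mathrm b}_R(S')$ be the Chevalley--Eilenberg complex of the Lie algebra of $Q$ with coefficients in the pullback of $F$. Its formation commutes with derived base change. The results of Section~\ref{sect:weights} apply to the trivial action of $R$ on $S'$, which has enough locally free sheaves because $[S'/R]\to[X/G]$ is affine. All conormal bundles for this action are trivial, so every weight function for it satisfies (W2).

Let $y'\in S'$ lie over $y\in S$. Near $y$, the ideal $\cI_y$ is generated by a regular sequence of functions on $S$, so $Ri_y^!F$ is a shift of $Li_y^*F$. For $W\in\Irr(y)$, the base change $W'$ of $W$ to $y'$ is semisimple, so $Q$ acts trivially on it. In characteristic zero, the cohomology of a unipotent group is that of its Lie algebra~\cite{ho}. Hence, if $L$ is a lattice of $W$, then
\[
\Hom_y^*(L,F)\otimes_{k(y)}k(y')\cong\bigoplus_j\Hom_{R_{y'}}\bigl(W',h^j(Li_{y'}^*\Gamma F)_{y'}\bigr).
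\]
Let $\Pi\subset\Irr(y')$ be the union of the sets $c(W')$ with $\wt W\le w$. By Lemma~\ref{lem:local}(1) and~(3), $F$ has weights $>w$ at $y$ if and only if the sets $c(h^j(\Gamma F))$, formed at $y'$, are all disjoint from $\Pi$.

Now fix an extension $F$ of $E$, and shrink $S$ so that all $h^j(\Gamma F)$ are locally free. Given $y$, let $F'$ be an extension of $E$ with weights $>w$ at $y$. By Lemma~\ref{lem:gerbe}, $h^j(\Gamma F)$ embeds in $h^j(\Gamma F')$ modulo torsion. Thus $c(h^j(\Gamma F))\subset c(h^j(\Gamma F'))$, and $F$ itself has weights $>w$ at $y$.
\end{proof}

\section{Examples}
\label{sect:ex}

In this section the base is an algebraically closed field.

\subsection{Torus actions}

Let $G=T$ be a torus, and let $X$ be separated. For a point $x$, let $T_x$ be the scheme-theoretic kernel of the action of $T$ on $\bx$, and let $M_x$ be its character group. If $y\in\bx$, then $T_x\subset T_y$, so there is a restriction map $r:M_y\to M_x$.

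\begin{thm}\label{thm:torus}
Hereditary baric structures on $X$ are in bijection with families of functions $f_x:M_x\to\Z\cup\{\pm\infty\}$ such that, for all $x$ and all $\chi\in M_x$:
\begin{enumerate}
\item $f_x(\chi+\nu)\le f_x(\chi)$ for every character $\nu$ of $T_x$ occurring in $N_x^*$;
\item for every $y\in\bx$,
\[
\inf_{r(\psi)=\chi}f_y(\psi)\ \le\ f_x(\chi)\ \le\ \sup_{r(\psi)=\chi}f_y(\psi).
\]
\end{enumerate}
The bounded baric structures correspond to the families with finite values.
\end{thm}
\begin{proof}
By Sumihiro's theorem~\cite{su}, the normal locus of $\bx$ contains a dense affine open $T$-stable subscheme. Thus $\cC(x)$ is the category of finitely generated graded modules over the ring obtained from its coordinate ring by inverting all nonzero homogeneous elements. This category is semisimple, and $\Irr(x)=M_x$. Theorem~\ref{thm:exact} therefore applies to every weight function, and (W2) is condition (1).

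The group $T_x$ acts on any lattice of $\chi$ through $\chi$, so all characters in the fiber of the lattice at $y$ lie in $r^{-1}(\chi)$. Conversely, each $\psi\in r^{-1}(\chi)$ is the fiber of the lattice $\cO_{\bx}\otimes\tilde\psi$, where $\tilde\psi$ is an extension of $\psi$ to $T$. Hence monotonicity is the first inequality in (2).

The endomorphism ring of the dualizing complex of $\bx$ is a domain, so $T_x$ acts on that complex through a single character. It follows that $r(\omega_y)=\omega_x$, so $r$ commutes with $\dagger$. Monotonicity of the dual is therefore the second inequality in (2). The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

For instance, let $\mathbb G_m$ act on $\mathbb A^n$ by scaling, with coordinates of weight $-1$. A hereditary baric structure then amounts to a nondecreasing function $f:\Z\to\Z\cup\{\pm\infty\}$ at the origin, together with one value between $\inf f$ and $\sup f$ that is shared by all other points.

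\subsection{Reductive stabilizers in positive characteristic}

Let $x$ be an orbit whose stabilizer $H$ is connected reductive. For a dominant weight $\lambda$, let $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ be the simple, Weyl and induced modules. Recall that $\Hom^*(\Delta(\lambda),\nabla(\mu))$ is zero for $\lambda\ne\mu$, and is one-dimensional in degree $0$ for $\lambda=\mu$ \cite[II.4.13]{j}. The ``if'' part of the next statement is the usual theory of saturated sets of weights~\cite{d}. The converse is related to Coulembier's uniqueness theorem for highest weight structures~\cite{c}.

\begin{prop}\label{prop:red}
Condition \textup{(W1)} holds at $x$ if and only if $\wt L(\mu)\le\wt L(\lambda)$ whenever $L(\mu)$ is a composition factor of $\nabla(\lambda)$.
\end{prop}
\begin{proof}
Suppose the inequalities hold. Then $\cD(x)_{\le w}$ is generated by the $\Delta(\lambda)$ with $\wt L(\lambda)\le w$. Thus $\nabla(\mu)$ lies in $\cD(x)_{\le w}$ if $\wt L(\mu)\le w$, and in $\cD(x)_{\ge w+1}$ otherwise. Since these modules generate $\cD(x)$, (W1) follows.

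Conversely, assume (W1), and let $\wt L(\lambda)\le w$. The classes $[\nabla(\mu)]=[\Delta(\mu)]$ form an orthonormal basis for the Euler form on the Grothendieck group. Baric truncation writes $[\nabla(\lambda)]$ as $a+b$, where $a$ is a class from $\cD(x)_{\le w}$ and $b$ is orthogonal to all such classes. Since $[\nabla(\lambda)]$ has norm $1$, one of $a$ and $b$ is zero. It pairs to $1$ with $[L(\lambda)]$, so it cannot equal $b$. Hence it equals $a$, and all composition factors of $\nabla(\lambda)$ have weight $\le w$.
\end{proof}

Now let $G=GL_n$ act on $\mathbb A^n$, with $n\ge2$, in characteristic $p$. Put $\wt=0$ on the open orbit, and put
\[
\wt L(\lambda)=\lambda_1+|\lambda|,
\qquad\text{where $|\lambda|=\lambda_1+\cdots+\lambda_n$,}
\]
at the origin $y$. By Proposition~\ref{prop:red} and its proof, this gives a bounded baric structure on each orbit. Tensoring with $N_y^*$ lowers weights by at least $1$. Tensoring with $N_y$ raises the central character $|\lambda|$ by $1$, and every simple module with central character $d$ has weight at least $d+d/n$. Since modules with different central characters are orthogonal, $\wt$ is recessed.

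Theorem~\ref{thm:recessed} therefore gives a bounded hereditary baric structure on $\mathbb A^n$. Its weight function is not exact, because the socle of $\nabla(p,0,\dots,0)$ has weight $2p$ while its other composition factors have smaller weight. By Remark~\ref{rmk:at}, it is not obtained from any $s$-structure by the construction of~\cite{at}.

\subsection{The complement of a conic}

By Theorem~\ref{thm:exact}, condition (W4) for an exact weight function is a statement about lattices. One might hope that in general it could be tested on lattices of simple objects, and only in the lowest cohomological degree. We end by showing that this is false.

Let $G=PGL_2(\C)$ act on $X=\mathbb P(\mathfrak{sl}_2)$. There are two orbits: a conic $y$ with ideal $\cO(-2)$, and its complement $x$, whose stabilizer is reductive. The simple objects on $y$ are the line bundles $W_m=\cO(m)|_y$. Give weight $0$ to the $W_m$ with $m$ even and to the trivial bundle on $x$, and weight $1$ to all other simple objects. For $F\in\dgb X$, put
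\[
\Phi^k(F)=\bigoplus_{j\in\Z}H^k(X,F(2j))^G.
\]
The space $H^*(y,W_m)^G$ is one-dimensional in degree $-m$ for $m=0,-1$, and is zero otherwise. Hence $\Phi^*$ is finite-dimensional on torsion complexes, and the $W_{2j}$ are pairwise orthogonal exceptional objects of $\cD(y)$. For $E\in\cD(y)$, the evaluation map $\bigoplus_j\Hom^*(W_{2j},E)\otimes W_{2j}\to E$ thus provides the triangle required by (W1). Condition (W1) at $x$ is clear, as are (W2), (W3) and (W5).

We claim that every $V\in\Irr(x)$ of weight $1$ has a lattice $L$ with
\begin{equation}\label{eqn:low}
\Ext^k_X(W_{2j},L)=0\qquad\text{for all $j$ and all $k\le1$.}
\end{equation}
The case $k=0$ holds for any lattice. A nonsplit extension of $W_{2j}$ by a lattice is again a lattice. So if the claim failed, there would be a chain of lattices $L_0\subset L_1\subset\cdots$ with $\dim\Phi^0(L_n/L_0)=n$. Since $V$ is simple and nontrivial, $\Phi^0(L_n)=0$, and hence $n\le\dim\Phi^1(L_0)$ for all $n$. But $L_0$ is a vector bundle, as there is no orbit of codimension $2$. So $\Phi^1(L_0)$ is finite-dimensional by Serre vanishing and duality, a contradiction.

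For an exact weight function on $X$, the analogue of~\eqref{eqn:low} would imply (W4), because $Ri_y^!L$ is concentrated in degree $1$. Here (W4) fails. The object $\cO(1)_x$ has weight $1$, since $\mathfrak{sl}_2$ has no invariant polynomial of odd degree. If it had an extension $F$ with weights $>0$ at $y$, then $\Phi^*(F)$ would vanish by Proposition~\ref{prop:orth}. Since $F$ and $\cO(1)$ differ by torsion complexes, $\Phi^*(\cO(1))$ would be finite-dimensional. But $H^2(X,\cO(-3-2j))^G\ne0$ for every $j\ge0$, because it is dual to the space of invariant polynomials of degree $2j$.

\end{document}
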